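\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Capa}{\mathrm{Cap}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
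\title{Hitting Probabilities for Hypoelliptic Rough Differential Equations without Malliavin Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Geng and Wang which bounds the hitting probabilities of a hypoelliptic differential equation, driven by fractional Brownian motion with Hurst parameter $H\in(1/4,1)$, by capacities for the control distance. We find a short time interval on which the noise is close to one fixed control, and there we integrate out finitely many Gaussian variables. This replaces Malliavin calculus, Norris' lemma and the analysis of the signature density. The proof also removes the loss in the exponent of the lower bound and gives an upper bound by the Hausdorff measure of critical dimension.

\tableofcontents
\end{abstract}

\section{Introduction}

Let $B=(B^1,\dots,B^m)$ be a fractional Brownian motion (fBM) with Hurst parameter $H\in(1/4,1)$ and let $\B$ be its canonical rough path lift. We study the rough differential equation (RDE)
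\begin{equation}\label{eq:RDE}
dY_t=\sum_{i=1}^m V_i(Y_t)\,d\B^i_t,\qquad Y_0=y_0\in\R^N,
\end{equation}
and ask how likely $Y$ is to visit a given compact set.

For $H=1/2$, Kusuoka--Stroock \cite{KS} obtained two-sided heat kernel bounds under a uniform H\"ormander condition. For other values of $H$ the solution is not Markovian, and its law has mostly been studied by Malliavin calculus. Under H\"ormander's condition, Cass--Friz \cite{CF} showed that $Y_t$ has a density, Cass--Hairer--Litterer--Tindel \cite{CHLT} that the density is smooth, and Geng--Ouyang--Tindel \cite{GOT} that it is positive. Hitting probabilities require information at two times. They were estimated for elliptic equations by Baudoin--Nualart--Ouyang--Tindel \cite{BNOT}, and for hypoelliptic equations by Geng--Wang \cite{GW}.

Our purpose is to give a simpler proof of the main result of the last paper, \cite[Theorem 1.9]{GW}. We prove it in the slightly stronger form of Theorem \ref{thm:main} below.

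\subsection{Upper bounds at one and two times}

Let $\mathcal D_x^k$ be the span at $x$ of the Lie brackets of $V_1,\dots,V_m$ of length at most $k$, with $\mathcal D^0_x=\{0\}$. The following assumption is in force throughout. It is that of \cite[Theorem 1.9]{GW}, except that H\"ormander's condition need not be uniform at infinity.

\begin{hypothesis}\label{hyp}
The vector fields $V_i$ are of class $C_b^\infty$. There is an $l$ with $\mathcal D^l_x=\R^N$ for all $x$ (\emph{H\"ormander's condition}), and each $\dim\mathcal D_x^k$ is independent of $x$ (\emph{equiregularity}).
\end{hypothesis}

\begin{definition}
The \emph{homogeneous dimension} is $Q:=\sum_{k=1}^l k(\dim\mathcal D_x^k-\dim\mathcal D_x^{k-1})$. The \emph{control distance} $d(x,y)$ is the infimum of $\|\dot h\|_{L^2([0,1])}$ over the paths $h$ which steer the equation $dz=\sum_iV_i(z)\,dh^i$ from $x$ to $y$ in unit time.
\end{definition}

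We write $B_d(x,r)$ for the open $d$-ball and $|E|$ for the Lebesgue measure of $E$. Most of the work goes into the following estimates.

\begin{theorem}\label{thm:two}
Let $a>0$ and let $\K\subseteq\R^N$ be compact. There are constants $C>0$ and $\tau\in(0,1]$ with the following properties.
\begin{itemize}
\item[(i)] If $t\ge a$, $E\subseteq\K$ is Borel and $\Gamma\ge0$ is a measurable function of the increments of $B$ after time $t$, then
\[
\E[\one_E(Y_t)\,\Gamma]\le C\,|E|\,\|\Gamma\|_{L^2}.
\]
\item[(ii)] If $a\le s<t\le s+\tau$, $x,y\in\K$ and $0<r\le1$, then
\[
\Pb\big(Y_s\in B_d(x,r),\ Y_t\in B_d(y,r)\big)\le\frac{C\,r^{2Q}}{\big((t-s)^H+d(x,y)\big)^Q}.
\]
\end{itemize}
\end{theorem}

\subsection{Hitting probabilities and capacities}

Let $o$ be the origin, and fix $M>0$ and $N_0>2M$. For $\beta\in\R$, set
\[
K_\beta(r):=\begin{cases} r^{-\beta},&\beta>0,\\ \log(N_0/r),&\beta=0,\\ 1,&\beta<0,\end{cases}
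\qquad
\mathcal E_\beta(\mu):=\iint K_\beta(d(x,y))\,\mu(dx)\,\mu(dy).
\]
The \emph{capacity} of a compact set $A\subseteq B_d(o,M)$ is $\Capa_\beta(A):=1/\inf_\mu\mathcal E_\beta(\mu)$, where $\mu$ runs over the probability measures on $A$. We write $\mathscr H_\beta$ for the $\beta$-dimensional Hausdorff measure of the metric $d$.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}, and fix $0<a<b$, $M>0$ and $\eta>0$. There are constants $c,C>0$ such that every compact set $A\subseteq B_d(o,M)$ satisfies
\begin{equation}\label{eq:main}
c\,\Capa_{Q-1/H}(A)\le\Pb\big(Y([a,b])\cap A\ne\emptyset\big)\le C\,\Capa_{Q-1/H-\eta}(A).
\end{equation}
If $Q>1/H$, the probability is also at most $C\,\mathscr H_{Q-1/H}(A)$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.9]{GW} the upper bound is the one in \eqref{eq:main}. The lower bound there has index $Q-1/H+\eta_2$ with $0<\eta_2<1/H$, and $\eta_2=0$ is allowed when $Q=N$. For $\beta\le\beta'$ one has $K_\beta\le CK_{\beta'}$ on $[0,2M]$, and hence
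\begin{equation}\label{eq:mono}
\Capa_{\beta'}(A)\le C\,\Capa_\beta(A).
\end{equation}
So Theorem \ref{thm:main} contains that result and shows that $\eta_2=0$ is always allowed.
\end{remark}

\subsection{Summary of the method}

The only earlier proof we know is that of \cite{GW}. It obtains smooth joint densities from Norris' lemma, bounds the conditional density of the log-signature by conditional Malliavin calculus, and transfers the bound to $Y$ by Taylor approximation and the disintegration of \cite{KS}. It then uses the positivity theorem of \cite{GOT}, an energy estimate for mollified measures and Frostman's lemma. We use none of these steps, and we do not recover the smoothness of the densities. Our inputs are textbook facts on Gaussian rough paths and the theorems of Chow--Rashevskii and Nagel--Stein--Wainger. The argument has four parts.

\vspace{2mm}\noindent (A) By compactness, a single control is a regular point of the endpoint map at all small scales and all starting points in a compact set. Call an interval $I$ \emph{good} if the rescaled noise on $I$ is close to this control. On this event, a finite-dimensional change of variables bounds the density of the solution by $C|I|^{-HQ}$, conditionally on all increments of $B$ outside $I$.

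\vspace{2mm}\noindent (B) By Borell's inequality, the probability that none of $n$ consecutive equal intervals is good decays faster than any power of $n$.

\vspace{2mm}\noindent (C) Using a shorter interval in (A) costs only a power of $n$, so (B) lets us sum the bounds. The resulting estimate is still conditional. It can therefore be applied twice, which gives Theorem \ref{thm:two}.

\vspace{2mm}\noindent (D) The lower bound in \eqref{eq:main} is a second moment computation. No exponent is lost, because Theorem \ref{thm:two}(ii) involves only the distance between the centres of the balls. For the upper bound we estimate the energy of the hitting distribution.

\vspace{2mm}
These ideas have precedents. Finite-dimensional perturbation around a regular control goes back to Bismut \cite{Bis} and Ben Arous--L\'eandre \cite{BL}, and Lemma \ref{lem:pos} is a version of the positivity argument of \cite{BL}. Related uses of conditioning and local inversion appear in \cite{AKSS,BCP}. Scaling is combined with the support theorem in \cite{CF}. Borell's inequality is combined with the superadditivity of $q$-variation in Cass--Litterer--Lyons \cite{CLL}. Waiting for a favourable piece of noise is in the spirit of Doeblin's argument for Markov chains. The devices in (D) are classical; see \cite{BPP,DKN}. What we add is the combination (A)--(C), which turns a perturbation argument near one control into an upper bound at two times with the sharp scaling.

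\vspace{2mm}\noindent\textbf{Organisation}. Section \ref{sec:pre} states the results we quote and proves three elementary lemmas. Theorem \ref{thm:two} is proved in Section \ref{sec:two} and Theorem \ref{thm:main} in Section \ref{sec:hit}.

\section{Preliminaries}\label{sec:pre}

The letters $c,C$ denote positive constants which may change from line to line. They depend only on the equation \eqref{eq:RDE} and on the fixed data of the statement at hand.

\subsection{Rough differential equations}

Fix $p\in(2,4)$ and $q\ge1$ with
\[
p>1/H,\qquad 1/p+1/q>1,\qquad 1/q>H,
\]
as follows. If $H<1/2$, take $p$ slightly above $1/H$ and $q$ slightly above $(H+1/2)^{-1}$. If $H\ge1/2$, take $p=5/2$ and $q=1$.

Let $\mathscr C$ be the space of geometric $p$-rough paths on $[0,1]$ with the $p$-variation topology. Smooth paths are identified with their lifts. We write $\|\w\|_J$ for the $p$-variation of a rough path $\w$ over an interval $J$, measured in the Carnot--Carath\'eodory metric. It is homogeneous under dilations and subadditive over adjacent intervals. For $C_b^\infty$ vector fields $W=(W_1,\dots,W_m)$, let $\Pi^W(x,\w)$ be the value at time $1$ of the solution to $dz=W(z)\,d\w$, $z_0=x$. Solutions are preserved by smooth changes of coordinates. We use the following facts from \cite[Chapters 9--11]{FV}.

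\begin{itemize}
\item[\textbf{(R1)}] If $\|\w\|_J\le1$, then solutions move by at most $C\|\w\|_J$ during $J$, and the flow across $J$ is a diffeomorphism which, like its inverse, has derivative bounded by $C$. The constant is uniform for $W$ in bounded subsets of $C_b^\infty$.
\item[\textbf{(R2)}] The translation $T_h\w$ of $\w\in\mathscr C$ by a continuous path $h$ of finite $q$-variation is jointly continuous in $(h,\w)$, and $T_hT_{h'}=T_{h+h'}$.
\item[\textbf{(R3)}] The solution path is continuous in $(W,\w)$. For smooth paths $h_1,\dots,h_n$, the map $\xi\mapsto\Pi^W(x,T_{\sum\xi_kh_k}\w)$ is differentiable, with derivative continuous in $(W,\w,\xi)$.
\end{itemize}

Fix a smooth nondecreasing function $\varphi$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Given a word $(i_1,\dots,i_n)$ in the letters $1,\dots,m$, the \emph{staircase} with steps $\xi\in\R^n$ is the path
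\[
h_\xi(t):=\sum_{k=1}^n\xi_k\,\varphi(nt-k+1)\,e_{i_k}.
\]
Its length is $\sum_k|\xi_k|$. We abbreviate $T_{h_\xi}$ to $T_\xi$. Note that
\begin{equation}\label{eq:stair}
\Pi^W(x,h_\xi)=e^{\xi_nW_{i_n}}\circ\cdots\circ e^{\xi_1W_{i_1}}(x).
\end{equation}
We call $h_\xi$ \emph{regular} for $(W,x)$ if the derivative of \eqref{eq:stair} with respect to the steps has rank $N$ at $\xi$. Flows are diffeomorphisms, so appending steps preserves regularity. So does inserting, at the beginning, steps which lead from $x$ back to $x$.

\subsection{The fractional Brownian rough path}

We take $B$ to be defined on all of $\R$. Let $\mathcal H$ be the Cameron--Martin space of $B|_{[0,1]}$. We use the following facts; see \cite[Chapter 15]{FV}, together with \cite{FV06} for the embedding in (G2) and \cite{Bor} for (G3).

\begin{itemize}
\item[\textbf{(G1)}] $\|\B\|_{[0,1]}$ has moments of all orders, and $\Pb(\B|_{[0,1]}\in\Op)>0$ for every nonempty open set $\Op\subseteq\mathscr C$.
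\item[\textbf{(G2)}] One has $|h|_{q\text{-var};[0,1]}\le C\|h\|_{\mathcal H}$. For almost every path $B$ and all $h\in\mathcal H$, the lift of $B+h$ is $T_h\B$.
\item[\textbf{(G3)}] (Borell's inequality.) Let $S,S'$ be measurable sets of paths with $\Pb(S)\ge\theta>0$. If $S'$ is disjoint from $S+\{h:\|h\|_{\mathcal H}<R\}$, then $\Pb(S')\le C_\theta e^{-R^2/4}$.
\end{itemize}

For an interval $I=[u,v]$, the process $X_t:=|I|^{-H}(B_{u+|I|t}-B_u)$, $t\in\R$, is again an fBM. Let $\B^I\in\mathscr C$ be its lift on $[0,1]$, that is, the rescaled restriction of $\B$ to $I$. The law of $\B^I$ does not depend on $I$. In particular, $\|\B\|_I$ has the law of $|I|^H\|\B\|_{[0,1]}$.

Let $\G_I$ be the completed $\sigma$-field generated by the increments of $B$ within $(-\infty,u]$ and within $[v,\infty)$. The lift over any interval in one of these half-lines is $\G_I$-measurable.

\begin{lemma}\label{lem:split}
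Fix a word of length $n$. There is a nondegenerate Gaussian density $g$ on $\R^n$ such that, for every $I$, one can write $\B^I=T_\Xi\widetilde\B$ almost surely, where $\Xi$ has density $g$ and is independent of $\sigma(\widetilde\B)\vee\G_I$.
\end{lemma}

\begin{proof}
By the spectral representation of fBM, the squared Cameron--Martin norm on $\R$ of a path with derivative $f\in C_c^\infty$ is $c\int|\lambda|^{2H-1}|\hat f(\lambda)|^2d\lambda<\infty$. So the staircases $h_\xi$ form an $n$-dimensional subspace of the Cameron--Martin space of $X$. Orthogonal projection onto it gives $X=\widetilde X+h_\Xi$, where $\Xi$ is a nondegenerate Gaussian vector, independent of $\widetilde X$, whose law does not depend on $I$. By (G2), $\widetilde\B:=T_{-\Xi}\B^I$ is the lift of $\widetilde X$. Since $h_\Xi$ is constant on $(-\infty,0]$ and on $[1,\infty)$, the increments generating $\G_I$ are also functions of $\widetilde X$.
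\end{proof}

\subsection{Sub-Riemannian geometry}

We quote two classical theorems. The first is the Chow--Rashevskii theorem together with the main step of its usual proof; see \cite[Section 3.2]{ABB}.

\begin{theorem}\label{thm:chow}
If $W$ satisfies H\"ormander's condition near $x$, there are staircases of arbitrarily small length which are regular for $(W,x)$. If it does so on all of $\R^N$, then any point can be steered to any other by a staircase, and the control distance is finite and induces the Euclidean topology.
\end{theorem}

Since the $V_i$ are bounded, we also have $|x-y|\le Cd(x,y)$, so $d$-balls are bounded.

The second is the scaling theorem of Nagel--Stein--Wainger \cite{NSW}; see \cite[Section 7.1]{SS} for this formulation. Let $U$ be the open Euclidean unit ball of $\R^N$.

\begin{theorem}\label{thm:NSW}
Let $\K$ be compact. There are $r_0,c,C>0$ such that, for $x\in\K$ and $0<r\le r_0$,
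\begin{equation}\label{eq:vol}
cr^Q\le|B_d(x,r)|\le Cr^Q,
\end{equation}
and there is a smooth diffeomorphism $\psi_{x,r}$ from $U$ onto an open subset of $B_d(x,Cr)$ with the following properties.
\begin{itemize}
\item[(i)] $\psi_{x,r}(0)=x$ and $cr^Q\le|\det D\psi_{x,r}|\le Cr^Q$.
\item[(ii)] The pullbacks $W_i^{x,r}:=\psi_{x,r}^*(rV_i)$ are bounded in every $C^k(U)$, uniformly in $x,r$.
\item[(iii)] At each point of $U$, some $N$ brackets of the $W_i^{x,r}$ of length at most $l$ have determinant at least $c$ in absolute value.
\end{itemize}
\end{theorem}

The general statement has, in place of $r^Q$, the maximum of $r^{k_1+\dots+k_N}|\det(X_1,\dots,X_N)(x)|$ over brackets $X_j$ of lengths $k_j\le l$. Under equiregularity this is comparable to $r^Q$ on compact sets. Indeed, every basis of brackets at $x$ has total length at least $Q$, and a basis adapted to the spaces $\mathcal D_x^k$ has total length $Q$ and remains a basis near $x$. After a change of constants, \eqref{eq:vol} holds for $r$ in any bounded range.

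\begin{lemma}\label{lem:move}
Let $\K$ be compact. If $s<t$ and $Y_s,Y_t\in\K$, then $d(Y_s,Y_t)\le C\|\B\|_{[s,t]}$.
\end{lemma}

\begin{proof}
Put $x=Y_s$ and $r=\lambda\|\B\|_{[s,t]}$, where $\lambda$ is a large constant. If $r>r_0$, the claim holds because $\K$ has finite $d$-diameter. Otherwise, in the chart $\psi_{x,r}$ the path $Y$ solves the equation with vector fields $W^{x,r}$, driven by $\B$ dilated by $1/r$. This driver has norm $1/\lambda$ on $[s,t]$. By (R1), applied after a cutoff, the solution stays in $\frac12U$ if $\lambda$ is large enough. Hence $Y_t\in B_d(x,Cr)$.
\end{proof}

\subsection{A change of variables}

\begin{lemma}\label{lem:calc}
Let $\rho,\sigma>0$ and let $L:\R^n\to\R^N$ be linear, with $|L^*v|\ge2\sigma|v|$ for all $v$. Let $F$ be a $C^1$ map from the ball $\{|\xi|\le\rho\}$ to $\R^N$ with $\|DF-L\|\le\sigma$. Then $|F^{-1}(E)|\le C|E|$ for every Borel set $E$. If $E$ lies within Euclidean distance $\sigma\rho/4$ of $F(0)$, then also $|F^{-1}(E)|\ge c|E|$. The constants depend only on $n,\rho,\sigma$ and a bound for $\|L\|$.
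\end{lemma}

\begin{proof}
On $P:=(\ker L)^\perp$ the map $L$ has an inverse $L^{-1}$ of norm at most $1/(2\sigma)$. Cut the ball into its slices by the planes $\zeta+P$, $\zeta\in\ker L$. On each slice,
\[
\sigma|\xi-\xi'|\le|F(\xi)-F(\xi')|\le(\|L\|+\sigma)|\xi-\xi'|.
\]
The first inequality and Fubini's theorem give the upper bound. If $|\zeta|\le\rho/4$ and $|y-F(0)|\le\sigma\rho/4$, then $|y-F(\zeta)|\le\sigma\rho/2$. So $\xi\mapsto\xi+L^{-1}(y-F(\zeta+\xi))$ is a $\frac12$-contraction of $\{\xi\in P:|\xi|\le\rho/2\}$ into itself, and $F$ takes the value $y$ on the slice through $\zeta$. The second inequality and Fubini's theorem now give the lower bound.
\end{proof}

\section{Upper estimate for the joint law of $(Y_s,Y_t)$}\label{sec:two}

This section carries out steps (A), (B) and (C) of the introduction and proves Theorem \ref{thm:two}.

\subsection{Estimate on a good interval}

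\begin{lemma}\label{lem:good}
Let $\K$ be compact and let $r_0$ be as in Theorem \ref{thm:NSW}. There are a nonempty open set $\Op\subseteq\mathscr C$ and a constant $C$ with the following property. For every interval $I=[u,v]\subseteq[0,\infty)$ with $|I|^H\le r_0$, every $t\ge v$ and every Borel set $E\subseteq\R^N$,
\[
\Pb\big(\B^I\in\Op,\ Y_t\in E\,\big|\,\G_I\big)\le C\,|I|^{-HQ}\,|E|
\qquad\text{on }\{Y_u\in\K,\ \|\B\|_{[v,t]}\le1\}.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: One staircase which is regular at all scales.} Take $\chi\in C_c^\infty(U)$ equal to $1$ on $\frac12U$. Let $\mathscr W$ be the closure in $C_b^\infty$ of $\{\chi W^{x,r}:x\in\K,\ 0<r\le r_0\}$. It is compact by Theorem \ref{thm:NSW}(ii) and the Arzel\`a--Ascoli theorem. By Theorem \ref{thm:NSW}(iii), all its members satisfy H\"ormander's condition on $\frac12U$.

Choose $\kappa>0$ such that, for every $W\in\mathscr W$, trajectories from $0$ driven by staircases of length at most $\kappa$ stay in $\frac14U$. By Theorem \ref{thm:chow}, each $(W,0)$ has a regular staircase of length at most $\kappa$, and this staircase remains regular for nearby $W$. So finitely many staircases serve all of $\mathscr W$. Run the first of them forwards and then backwards, then do the same with the second, and so on. The trajectory is back at $0$ after each round trip. The resulting staircase $h_*$ is therefore regular for $(W,0)$ for every $W\in\mathscr W$, and its trajectories stay in $\frac14U$. From now on we use the word of $h_*$, and we call its length $n$.

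\textit{Step 2: Change of variables.} Put $F_{W,\w}(\xi):=\Pi^W(0,T_\xi\w)$ and $L_W:=DF_{W,h_*}(0)$. Each $L_W$ is onto, so by compactness there is $\sigma>0$ with $|L_W^*v|\ge2\sigma|v|$ for all $W\in\mathscr W$ and $v\in\R^N$. By (R3) and compactness, there are $\rho>0$ and an open neighbourhood $\Op$ of $h_*$ such that, for all $W\in\mathscr W$ and $\w\in\Op$,
\begin{itemize}
\item the solution to $dz=W(z)\,d\w$, $z_0=0$, stays in $\frac12U$;
\item $\|DF_{W,\w}(\xi)-L_W\|\le\sigma$ for $|\xi|\le\rho$.
\end{itemize}
The paths underlying $\w$ and $T_\xi\w$ differ by $h_\xi$. After shrinking $\Op$, we may therefore assume that $|\xi|\le\rho$ whenever both $\w$ and $T_\xi\w$ lie in $\Op$. We claim that for every $W\in\mathscr W$, every $\w\in\mathscr C$ and every Borel set $E'$,
\begin{equation}\label{eq:cov}
\big|\{\xi\in\R^n:\ T_\xi\w\in\Op,\ F_{W,\w}(\xi)\in E'\}\big|\le C|E'|.
\end{equation}
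Indeed, if the set is nonempty, a translation of $\xi$ reduces us to the case $\w\in\Op$. The set then lies in $\{|\xi|\le\rho\}$, and Lemma \ref{lem:calc} applies.

\textit{Step 3: Conditioning.} Write $\B^I=T_\Xi\widetilde\B$ as in Lemma \ref{lem:split}, and condition on $\sigma(\widetilde\B)\vee\G_I$. This fixes $\widetilde\B$, the point $x=Y_u$ and the flow $\Phi$ of \eqref{eq:RDE} from time $v$ to time $t$, while $\Xi$ keeps its bounded density $g$. Suppose that $x\in\K$ and $\|\B\|_{[v,t]}\le1$. Put $r=|I|^H$ and $W=\chi W^{x,r}$. If $\B^I\in\Op$, then the solution driven by $\B^I$ along $W$ stays where $\chi=1$. Its image under $\psi_{x,r}$ is thus $Y|_I$, up to the rescaling of time, and
\[
Y_t=\Phi\circ\psi_{x,r}\big(F_{W,\widetilde\B}(\Xi)\big).
\]
By (R1) and Theorem \ref{thm:NSW}(i), the set $E':=(\Phi\circ\psi_{x,r})^{-1}(E)$ has measure at most $Cr^{-Q}|E|$. The lemma now follows from \eqref{eq:cov}.
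\end{proof}

\subsection{Existence of good intervals}

Given a nonempty open set $\Op\subseteq\mathscr C$, we call an interval $I$ \emph{good} if $\B^I\in\Op$.

\begin{lemma}\label{lem:many}
Let $\gamma:=1/q-H>0$. If an interval is cut into $n$ equal parts, the probability that none of them is good is at most $C\exp(-cn^{2\gamma})$.
\end{lemma}

\begin{proof}
By scaling we may assume that the interval is $[0,1]$. Call the parts $I_1,\dots,I_n$. By (R2), there are a nonempty open set $\Op_0$ and $\delta>0$ such that $T_h\Op_0\subseteq\Op$ whenever $|h|_{q\text{-var}}\le\delta$. By (G1), $\theta:=\frac12\Pb(\B^{[0,1]}\in\Op_0)$ is positive. The number of $k$ with $\B^{I_k}\in\Op_0$ has mean $2\theta n$ and is at most $n$. So the set $S$ of paths for which this number is at least $\theta n$ has probability at least $\theta$. We remove from $S$ the null set in (G2).

Suppose that a path in $S$, shifted by some $h\in\mathcal H$, has no good part. Then $|h|_{q\text{-var};I_k}>\delta n^{-H}$ for at least $\theta n$ values of $k$, and hence
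\[
\theta n\,(\delta n^{-H})^q\le\sum_{k=1}^n|h|^q_{q\text{-var};I_k}\le|h|^q_{q\text{-var};[0,1]}\le C\|h\|_{\mathcal H}^q.
\]
Thus $\|h\|_{\mathcal H}\ge cn^\gamma$, and (G3) gives the result.
\end{proof}

\subsection{A conditional density bound}

\begin{proposition}\label{prop:cond}
Let $\K$ be compact. There are $\tau\in(0,1]$ and $C>0$ with the following property. For $0\le s<t\le s+\tau$ there is a measurable function $Z_{s,t}\ge0$ of the increments of $B$ in $[s,t]$, with $\|Z_{s,t}\|_{L^2}\le C$, such that
\begin{equation}\label{eq:cond}
\E\Big[\big((t-s)^H+\|\B\|_{[s,t]}\big)^Q\,\one_E(Y_t)\,\Gamma\Big]\le|E|\;\E[Z_{s,t}\,\Gamma]
\end{equation}
for every Borel set $E\subseteq\K$ and every $\G_{[s,t]}$-measurable $\Gamma\ge0$.
\end{proposition}

\begin{proof}
By (R1), there is a compact set $\K'$ such that $Y_u\in\K'$ whenever $Y_t\in\K$ and $\|\B\|_{[u,t]}\le1$. Let $\Op$ and $r_0$ be given by Lemma \ref{lem:good} for $\K'$. Put $C_0:=\sum_{j\ge0}2^{-jH/2}$ and choose $\tau$ with $\tau^H\le\min(r_0,1/C_0)$. Write $\varepsilon:=(t-s)^H$.

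For $j\ge0$, let $t_j:=t-2^{-j}(t-s)$. Cut the block $\Delta_j:=[t_j,t_{j+1}]$ into a family $\mathcal I_j$ of $2^j$ equal intervals, each of length $2^{-2j-1}(t-s)$. Consider the bad events
\[
\mathcal A_j:=\{\text{no interval of $\mathcal I_j$ is good}\}\cup\{\|\B\|_{\Delta_j}>2^{-jH/2}\varepsilon\},
\]
and let $\mathcal A_{-1}$ be the sure event. By Lemma \ref{lem:many}, scaling and (G1),
\begin{equation}\label{eq:bad}
\Pb(\mathcal A_j)\le C\exp(-c\,2^{2\gamma j})+\Pb\big(\|\B\|_{[0,1]}>2^{jH/2}\big)\le C_k2^{-kj}\qquad\text{for every }k.
\end{equation}

By the Borel--Cantelli lemma, there is almost surely a smallest $j\ge0$ such that none of $\mathcal A_j,\mathcal A_{j+1},\dots$ occurs. For this $j$, the event $\mathcal A_{j-1}$ occurs, some interval of $\mathcal I_j$ is good, and $\|\B\|_{[t_j,t]}\le C_0\varepsilon\le1$ by subadditivity. Therefore
\begin{align*}
\big(\varepsilon+\|\B\|_{[s,t]}\big)^Q\one_E(Y_t)\le C\sum_{j\ge0}\ \sum_{I=[u,v]\in\mathcal I_j}
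&\big(\varepsilon+\|\B\|_{[s,t_j]}\big)^Q\,\one_{\mathcal A_{j-1}}\,\one_{\{Y_u\in\K',\ \|\B\|_{[v,t]}\le1\}}\\
&\times\one_{\{\B^I\in\Op,\ Y_t\in E\}}.
\end{align*}
In each term all factors but the last are $\G_I$-measurable, and so is $\Gamma$. Multiply by $\Gamma$, take expectations and apply Lemma \ref{lem:good} to each term. Since $|I|^{-HQ}=2^{(2j+1)HQ}\varepsilon^{-Q}$, this gives \eqref{eq:cond} with
\[
Z_{s,t}:=C\big(1+\varepsilon^{-1}\|\B\|_{[s,t]}\big)^Q\sum_{j\ge0}2^{j+(2j+1)HQ}\,\one_{\mathcal A_{j-1}}.
\]
Both factors are bounded in $L^4$ uniformly in $s,t$, the first by (G1) and the second by \eqref{eq:bad}. Hence $\|Z_{s,t}\|_{L^2}\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

We use Proposition \ref{prop:cond} for a compact set containing all the balls $B_d(x,1)$, $x\in\K$.

For (i), apply \eqref{eq:cond} on the interval $[t-\min(a,\tau),t]$, whose length is fixed, and use the Cauchy--Schwarz inequality.

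For (ii), let $\mathcal A:=\{Y_s\in B_d(x,r),\ Y_t\in B_d(y,r)\}$. Apply \eqref{eq:cond} with $\Gamma=\one_{B_d(x,r)}(Y_s)$, and then (i) at time $s$ with $\Gamma=Z_{s,t}$. Together with \eqref{eq:vol}, this gives
\[
\E\Big[\big((t-s)^H+\|\B\|_{[s,t]}\big)^Q\one_{\mathcal A}\Big]\le Cr^Q\,\E\big[\one_{B_d(x,r)}(Y_s)\,Z_{s,t}\big]\le Cr^{2Q}.
\]
Part (i) with $\Gamma=1$ also gives $\E[r^Q\one_{\mathcal A}]\le Cr^{2Q}$. On $\mathcal A$, Lemma \ref{lem:move} yields $d(x,y)\le2r+C\|\B\|_{[s,t]}$. Adding the two estimates, we obtain
\[
\big((t-s)^H+d(x,y)\big)^Q\,\Pb(\mathcal A)\le Cr^{2Q},
\]
which is (ii). \qed

\section{Capacity estimates for hitting probabilities}\label{sec:hit}

We now prove Theorem \ref{thm:main}. Throughout this section $\alpha:=Q-1/H$, and $\K$ is the closure of $B_d(o,M)$. We may assume that $A$ is nonempty.

\subsection{The lower bound}

We begin with the first moment.

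\begin{lemma}\label{lem:pos}
For $0<a<b$ there are $c,r_1>0$ such that $\int_a^b\Pb(Y_t\in B_d(x,r))\,dt\ge cr^Q$ for all $x\in\K$ and $0<r\le r_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:vol} and the compactness of $\K$, it suffices to show that each $z\in\K$ has a neighbourhood $U_z$ such that $\int_a^b\Pb(Y_t\in E)\,dt\ge c_z|E|$ for all Borel sets $E\subseteq U_z$, with $c_z>0$.

Fix $t_0\in(a,b)$. By Theorem \ref{thm:chow}, take a staircase which is regular for $(t_0^HV,y_0)$ and append steps leading to $z$. Call the result $h_*$ and use its word. Put $F_{t,\w}(\xi):=\Pi^{t^HV}(y_0,T_\xi\w)$, so that $F_{t_0,h_*}(0)=z$ and $DF_{t_0,h_*}(0)$ is onto. By (R3) and Lemma \ref{lem:calc}, there are $\rho,c>0$ and open neighbourhoods $\Op_z$ of $h_*$ and $U_z$ of $z$ such that
\[
\big|\{|\xi|\le\rho:F_{t,\w}(\xi)\in E\}\big|\ge c|E|
\]
for all $t$ near $t_0$, all $\w\in\Op_z$ and all Borel sets $E\subseteq U_z$.

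Write $\B=T_\Xi\widetilde\B$ on $[0,1]$ as in Lemma \ref{lem:split}. By scaling, $Y_t$ has the law of $F_{t,\widetilde\B}(\Xi)$. Hence, for $t$ near $t_0$,
\begin{align*}
\Pb(Y_t\in E)&=\E\int\one_E\big(F_{t,\widetilde\B}(\xi)\big)\,g(\xi)\,d\xi
=\E\int\one_E\big(F_{t,\B}(\xi)\big)\,g(\Xi+\xi)\,d\xi\\
&\ge c\,|E|\;\E\Big[\one_{\{\B\in\Op_z\}}\min_{|\xi|\le\rho}g(\Xi+\xi)\Big].
\end{align*}
The last expectation does not depend on $t$ or $E$, and it is positive by (G1).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Decreasing $b$ only decreases the hitting probability, so we may assume that $b-a\le\tau$. Let $\mu$ be a probability measure on $A$ with $\mathcal E_\alpha(\mu)<\infty$. For small $r>0$, set
\[
S_r:=r^{-Q}\int_a^b\int\one_{B_d(x,r)}(Y_t)\,\mu(dx)\,dt.
\]
Lemma \ref{lem:pos} gives $\E[S_r]\ge c$. For $0\le\delta\le2M$, splitting the integral at $u=\min(\delta^{1/H},1)$ shows that
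\[
\int_0^1(u^H+\delta)^{-Q}\,du\le CK_\alpha(\delta).
\]
Theorem \ref{thm:two}(ii) therefore gives $\E[S_r^2]\le C\mathcal E_\alpha(\mu)$. By the Cauchy--Schwarz inequality,
\[
\Pb\big(d(Y([a,b]),A)<r\big)\ge\Pb(S_r>0)\ge\frac{\E[S_r]^2}{\E[S_r^2]}\ge\frac{c}{\mathcal E_\alpha(\mu)}.
\]
Since $Y([a,b])$ and $A$ are compact, the events on the left decrease to $\{Y([a,b])\cap A\ne\emptyset\}$ as $r\downarrow0$. Taking the supremum over $\mu$ completes the proof.
\end{proof}

\subsection{The upper bound}

We first treat balls.

\begin{lemma}\label{lem:ball}
If $\alpha>0$, then $\Pb(Y([a,b])\cap B_d(z,r)\ne\emptyset)\le Cr^\alpha$ for all $z\in\K$ and $r>0$.
\end{lemma}

\begin{proof}
We may assume that $r\le1$. Let $J=[t,t+r^{1/H}]$ with $t\ge a$, so that $\|\B\|_J$ has the law of $r\|\B\|_{[0,1]}$. Suppose that $Y(J)$ meets $B_d(z,r)$ and that $\|\B\|_J\le1$. Then $Y(J)$ lies in a fixed compact set by (R1), and $d(Y_t,z)<r+C\|\B\|_J$ by Lemma \ref{lem:move}. We split according to the integer $k$ with $(k-1)r\le\|\B\|_J<kr$. By Theorem \ref{thm:two}(i), \eqref{eq:vol} and (G1),
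\begin{align*}
\Pb\big(Y(J)\cap B_d(z,r)\ne\emptyset\big)
&\le\Pb(\|\B\|_J>1)+\sum_{1\le k\le2/r}\Pb\big(Y_t\in B_d(z,Ckr),\ \|\B\|_J\ge(k-1)r\big)\\
&\le Cr^Q+C\sum_{k\ge1}(kr)^Q\,\Pb\big(\|\B\|_{[0,1]}\ge k-1\big)^{1/2}\le Cr^Q.
\end{align*}
The interval $[a,b]$ is covered by at most $Cr^{-1/H}$ such intervals $J$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
If $\alpha\le0$, then $\Capa_{\alpha-\eta}(A)=1$ and there is nothing to prove. Let $\alpha>0$, and assume that $\pi:=\Pb(Y([a,b])\cap A\ne\emptyset)$ is positive. Summing the estimate of Lemma \ref{lem:ball} over coverings of $A$ by balls centred in $A$ gives $\pi\le C\mathscr H_\alpha(A)$.

For the capacity bound, condition on the hitting event and let $\mu$ be the law of the first point of $A$ visited by $Y$ during $[a,b]$. This is a probability measure on $A$. By Lemma \ref{lem:ball},
\[
\mu(B_d(z,r))\le Cr^\alpha/\pi\qquad\text{for all }z\in A,\ r>0.
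\]
Put $\beta:=\max(\alpha-\eta,\alpha/2)\in(0,\alpha)$. For $z\in A$,
\[
\int d(z,y)^{-\beta}\mu(dy)=\beta\int_0^\infty r^{-\beta-1}\mu(B_d(z,r))\,dr\le\frac C\pi\int_0^1r^{\alpha-\beta-1}dr+1\le\frac C\pi.
\]
Thus $\mathcal E_\beta(\mu)\le C/\pi$, and \eqref{eq:mono} gives $\pi\le C\,\Capa_\beta(A)\le C\,\Capa_{\alpha-\eta}(A)$.
\end{proof}

\end{document}
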